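\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1.}}{\par\rightline{$\blacksquare$}}
\newtheorem{theo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}

\def\ccE{{\cal E}}
\def\ccN{{\cal N}}
\def\ccO{{\cal O}}
\def\ccP{{\cal P}}
\def\ccS{{\cal S}}
\def\ccW{{\cal W}}
\def\va{\varepsilon}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\dist{\mathrm{dist}}
\def\vol{\mathrm{vol}}

\begin{document}
\title{\bf A dimension-free criterion for sample boundedness on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a compact convex subset of a normed space of finite or infinite dimension. Let $\varphi$ be an Orlicz function and $\eta$ a concave modulus of continuity. We determine, up to a universal constant, the largest value of $\E\sup_{s,t\in T}|X(s)-X(t)|$ among the processes with
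$$
\|X(s)-X(t)\|_{\varphi}\ls \eta(\|s-t\|),\quad s,t\in T.
$$
W. Bednorz solved this problem when $T$ is a ball of the given norm on $\R^n$, with constants depending on $n$. We show in particular that his estimate holds with constants independent of $n$, and we find the exact order of the constant in Kolmogorov's criterion. The same formula is proved for compact homogeneous geodesic spaces.
\end{abstract}

\section{Introduction}

Throughout, $\varphi:\R_+\to\R_+$ is an Orlicz function. This means that it is convex and strictly increasing, $\varphi(0)=0$, and $\varphi(x)/x$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Its conjugate is $\psi(x):=\sup_{y\gs0}(xy-\varphi(y))$. The letter $K$ stands for universal constants, which may change from line to line, and $A\asymp B$ means $K^{-1}B\ls A\ls KB$.
\smallskip

\noindent
Our analytic tool is a discrete Sobolev inequality. Let $Q\subset\R^m$ be a convex body and $|\cdot|_Q$ the norm with unit ball $Q-Q$. Fix an integer $\ell\gs0$ and a finite set $\ccN\subset Q$ such that every point of $Q$ is within $|\cdot|_Q$-distance $4^{-\ell}$ of $\ccN$. Call $y,z\in\ccN$ neighbours if $|y-z|_Q\ls3\cdot4^{-\ell}$. For $f:\ccN\to\R$, let $\nabla f(z)$ be the maximum of $|f(y)-f(z)|$ over the neighbours $y$ of $z$.

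\begin{theo}\label{sob}
Put $\ccE:=\sum_{z\in\ccN}\varphi(\nabla f(z))$. Then
$$
\max_{s,t\in\ccN}|f(s)-f(t)|\ls 6\max_w\sum_{i=0}^{\ell}4^i\varphi^{-1}\big(4^{(3-i)m}w_i\ccE\big),
$$
where $w=(w_0,\dots,w_\ell)$ runs over probability vectors.
\end{theo}
This is a discrete relative of Theorem 1 in \cite{Bed1}. What matters for us is that the dimension appears only inside $\varphi^{-1}$.
\smallskip

\noindent
We turn to stochastic processes. Let $(T,d)$ be a compact metric space, $B(t,\va)$ its closed balls and $\ccP(T)$ the set of its Borel probability measures. Consider processes such that
\begin{equation}\label{inc}
\E\varphi\Big(\frac{|X(s)-X(t)|}{d(s,t)}\Big)\ls1\quad\mbox{for all distinct } s,t\in T.
\end{equation}
Let $S(T,d,\varphi)$ be the supremum of $\E\max_{s,t\in F}|X(s)-X(t)|$ over all such processes and all finite $F\subset T$. It is finite exactly when all separable processes satisfying (\ref{inc}) are a.s. bounded (Theorem 2.3 in \cite{Tal}).
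\smallskip

\noindent
The problem of computing $S(T,d,\varphi)$ was studied by M. Talagrand \cite{Tal}. He gave necessary conditions and sufficient conditions for its finiteness in terms of measures of balls. Extending results of X. Fernique \cite{Fer} and Talagrand, W. Bednorz \cite{Bed2} proved that the existence of a majorizing measure is sufficient for every $\varphi$. He later showed \cite{Bed3} that majorizing measures characterize boundedness when $d^p$ is a metric for some $p>1$; see also J. Olejnik \cite{Ole}. That hypothesis excludes the norm distance on a convex set, and there majorizing measures are not necessary in general.
\smallskip

\noindent
We consider distances $d(s,t)=\eta(\delta(s,t))$. Here $\delta$ is a metric in which $T$ has diameter $2r>0$, and $\eta:\R_+\to\R_+$ is continuous, concave and strictly increasing, with $\eta(0)=0$. The function $\sigma(\va):=\va/\eta^{-1}(\va)$ is nonincreasing. As in \cite{Tal} and \cite{Bed1}, put $r_0:=\eta(r)$ and
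$$
r_{j+1}:=\min\big\{r_j/2,\ \inf\{\va>0:\ \sigma(\va)\ls2\sigma(r_j)\}\big\},
$$
with $r_{j+1}:=0$ if $r_j=0$. For $\mu\in\ccP(T)$ and $t$ in the support of $\mu$ define
$$
\ccS_j(\mu,t):=\inf\Big\{c>0:\ \int_{r_{j+1}}^{r_j}\frac{\mu(B(t,\va))}{\va}\,\psi\Big(\frac{\va}{c\,\mu(B(t,\va))}\Big)d\va\ls1\Big\}
$$
and $\ccS(\mu,t):=\sum_{j\gs0}\ccS_j(\mu,t)$. Outside the support put $\ccS(\mu,t):=\infty$.
\smallskip

\noindent
Suppose that $T=\{t\in\R^n:\|t\|\ls r\}$, that $\delta$ is given by the same norm, and that $\lambda$ is the normalized Lebesgue measure on $T$. The main theorem of \cite{Bed1} gives
\begin{equation}\label{old}
\frac{1}{3(n+2)}\,\ccS(\lambda,0)\ls S(T,d,\varphi)\ls Kn^2\,\ccS(\lambda,0).
\end{equation}
The Euclidean distance and the case $n=1$ go back to Theorems 5.1 and 5.2 of \cite{Tal}. Our main result removes the dependence on $n$, the requirement that $T$ be a ball, and the finiteness of the dimension.

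\begin{theo}\label{main}
Let $T$ be a compact convex subset of a real normed space, with more than one point, and let $d(s,t)=\eta(\|s-t\|)$. Then
\begin{equation}\label{new}
K^{-1}\inf_{\mu\in\ccP(T)}\sup_{t\in T}\ccS(\mu,t)\ls S(T,d,\varphi)\ls K\inf_{\mu\in\ccP(T)}\sup_{t\in T}\ccS(\mu,t),
\end{equation}
where $K$ is a universal constant.
\end{theo}
For a ball the Lebesgue measure is optimal up to a constant, and the answer can be written without $\psi$.

\begin{coro}\label{ball}
Let $T=\{t\in\R^n:\|t\|\ls r\}$ for any norm on $\R^n$, let $d(s,t)=\eta(\|s-t\|)$ and $n':=n/(n-1)$. Then
$$
S(T,d,\varphi)\asymp\ccS(\lambda,0)\asymp\sum_{j\gs0}\Big(\int_{r_{j+1}}^{r_j}\Big[\va\,\varphi^{-1}\Big(\frac{r^n}{\eta^{-1}(\va)^n}\Big)\Big]^{n'}\frac{d\va}{\va}\Big)^{1/n'}.
$$
For $n=1$ the $j$-th term is the supremum of the square bracket over $(r_{j+1},r_j]$.
\end{coro}
For power functions this gives the order of the best constant in Kolmogorov's criterion, uniformly in all parameters.

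\begin{coro}\label{kol}
Let $T$ be the unit ball of any norm on $\R^n$. Let $d(s,t)=\|s-t\|^\alpha$ and $\varphi(x)=x^p$, where $0<\alpha\ls1$ and $\alpha p>n$. Then
$$
S(T,d,\varphi)\asymp\frac{\alpha p}{\alpha p-n}\Big(1-\frac np\Big)^{1/n}.
$$
\end{coro}
The same formula holds for a second class of spaces. It contains spheres, Grassmannians and all compact groups with an invariant geodesic metric. Several cases of invariant distances on compact groups were computed in \cite{Tal}.

\begin{theo}\label{hom}
Let $(T,\delta)$ be a compact geodesic space on which the isometry group acts transitively. Let $\lambda$ be its invariant probability measure and $d=\eta(\delta)$. Then $S(T,d,\varphi)\asymp\ccS(\lambda,t)$ for every $t\in T$.
\end{theo}

\begin{rema}
\rm Formula (\ref{new}) does not extend to all compact sets, even in Hilbert space. Take $T=[-1,1]$, $d(s,t)=|s-t|^{1/2}$ and $\varphi(x)=x^2\log^2(e+x)$. In Corollary \ref{ball} the $j$-th term is of order $1/(j+1)$, so $S(T,d,\varphi)=\infty$. The map $t\mapsto1_{[-1,t]}$ identifies $(T,d)$ with a subset of $L_2$, for which we may take $\eta(x)=x$. With this $\eta$ we have $\sup_t\ccS(\lambda,t)<\infty$, because $r_1=0$, $\lambda(B(t,\va))\asymp\va^2$ and $\int_0^1\va\psi(1/\va)d\va<\infty$.
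\end{rema}
The proof of Theorem \ref{main} rests on the following observation. At a scale where $T$ contains an $m$-dimensional ball, a measure can be smoothed so that dividing the radius by a constant divides the mass of balls by $C^m$. A loss of $C^m$ inside $\varphi^{-1}$ then costs only a universal factor. This pays for nets in dimension $m$, and also for summing over all the dimensions $m$ which occur at different scales.
\smallskip

\noindent
Several ingredients are known. The sequence $(r_j)$ and the radial test processes come from \cite{Tal} and \cite{Bed1}. Averaging over segments is the classical proof of the potential estimate (Lemma 7.16 in \cite{GT}). Successive farthest points are standard in the theory of widths \cite{Pin}, as is the greedy choice of heavy balls in the theory of majorizing measures. Passing from an averaged bound to a uniform one is Fernique's idea \cite{Fer}. The proof of Theorem \ref{hom} uses the truncation method of V. Maz'ya \cite{Maz}, and averaging over translates of a path as in T. Coulhon and L. Saloff-Coste \cite{CS}.

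\section{Preliminary results}

By rescaling we assume from now on that $r=1$ and $\eta(1)=1$. We write $\theta:=\varphi^{-1}$ and $S:=S(T,d,\varphi)$. Since $\theta$ is concave, $\theta(Cx)\ls C\theta(x)$ for $C\gs1$. Closed $\delta$-balls are denoted by $D(x,\rho)$; for a subset of a normed space they are taken in the whole space. A set is $\rho$-separated if its distinct points are more than $\rho$ apart. For $k\in\N=\{0,1,\dots\}$ let
$$
\rho_k:=\eta^{-1}(4^{-k}),\qquad\sigma_k:=\sigma(4^{-k}),\qquad\Delta_k:=(4^{-k-1},4^{-k}].
$$
Concavity gives $\rho_{k+1}\ls\rho_k/4$, and $\eta(C\rho_k)\ls C4^{-k}$ for $C\gs1$.
\smallskip

\noindent
The sets $I_j:=\{k\in\N:\ r_{j+1}<4^{-k}\ls r_j\}$ are called {\em blocks}. They are consecutive intervals, possibly empty or infinite, which partition $\N$. If $I_j$ has at least two elements, then $r_{j+1}<r_j/2$, so $\sigma\ls2\sigma(r_j)$ on $(r_{j+1},r_j]$. Hence
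\begin{equation}\label{same}
4^{l-k}\ls\rho_k/\rho_l\ls2\cdot4^{l-k}\quad\mbox{if $k\ls l$ lie in one block.}
\end{equation}
If $r_{j+1}>0$, then $\sigma(r_{j+1})\gs2\sigma(r_j)$ by continuity. Hence
\begin{equation}\label{diff}
\sigma_k\ls2^{1-i}\sigma_l\quad\mbox{if } k\in I_j,\ l\in I_{j+i},\ i\gs1.
\end{equation}
Let $\ccW$ be the set of finitely supported sequences $w_k\gs0$, $k\in\N$, whose sum over each block is at most $1$. For $L\in\N$ the set $I_j-L$ has at most $L$ elements outside $I_j$, so
\begin{equation}\label{shift}
\sum_{k:\ k+L\in I_j}w_k\ls L+1\quad\mbox{for } w\in\ccW.
\end{equation}
For a nonnegative sequence $v$ define
$$
\Gamma(v):=\sup_{w\in\ccW}\ \sum_{k:\ w_k>0}4^{-k}\theta(w_k/v_k),
$$
where $\theta(\infty)=\infty$. The value does not change if infinite supports are allowed. For a measure $\mu$ we write $\Gamma(\mu,t):=\Gamma\big((\mu(D(t,\rho_k)))_k\big)$.

\begin{lema}\label{prop}
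The functional $\Gamma$ has the following properties:
\begin{enumerate}
\item it is nonincreasing, and $\Gamma(v/C)\ls C\Gamma(v)$ for $C\gs1$;
\item $\Gamma((v_{k+L})_k)\ls(L+1)4^L\Gamma(v)$ for $L\in\N$;
\item if $v$ is a random sequence in $[0,1]$ and always $\Gamma(v)\ls G$, then $\Gamma(\E v)\ls2G$;
\item if $\limsup_iv_k^{(i)}\ls v_k$ for each $k$, then $\Gamma(v)\ls\liminf_i\Gamma(v^{(i)})$.
\end{enumerate}
\end{lema}
\begin{pf}
Property 1 is clear, and Property 2 follows from (\ref{shift}). In Property 3 we may assume $G<\infty$, so $v_k>0$. With $\bar v_k:=\E v_k$, concavity gives
$$
\theta(w_k/v_k)\gs\theta(w_k/\bar v_k)\,\frac{\bar v_k}{\bar v_k+v_k}.
$$
The last fraction has mean at least $1/2$ by the Jensen inequality. Property 4 holds because $\Gamma$ is a supremum of finite sums of continuous nonincreasing functions with values in $[0,\infty]$.
\end{pf}

\begin{lema}\label{equiv}
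For $\mu\in\ccP(T)$ and $t\in T$ we have $\ccS(\mu,t)\asymp\Gamma(\mu,t)$.
\end{lema}
\begin{pf}
Put $v(\va):=\mu(B(t,\va))$ and $v_k:=v(4^{-k})$. We may assume that $v>0$, since otherwise both sides are infinite. On a $\sigma$-finite measure space, the Luxemburg norm of a function $h\gs0$ satisfies
$$
\|h\|_\psi\ls\sup\Big\{\int hg:\ g\gs0,\ \int\varphi(g)\ls1\Big\}\ls2\|h\|_\psi
$$
(see Section 4.8 of \cite{BS}). Apply this to $h=\va/v(\va)$ and the measure $v(\va)d\va/\va$ on each $(r_{j+1},r_j]$, and substitute $u=v\varphi(g)$. We get $\ccS(\mu,t)\ls\ccO\ls2\ccS(\mu,t)$, where
$$
\ccO:=\sup\Big\{\int_0^1\theta(u/v)\,d\va:\ u\gs0,\ \int_{r_{j+1}}^{r_j}u\,\frac{d\va}{\va}\ls1\mbox{ for all }j\Big\}.
$$
Given such a $u$, put $w_k:=\int_{\Delta_k}u\,d\va/\va$. Since $\Delta_k\subset(r_{j+3},r_j]$ for $k\in I_j$, the block sums of $w$ are at most $3$. By the Jensen inequality,
$$
\int_{\Delta_k}\theta(u/v)\,d\va\ls4^{-k}\theta(w_k/v_{k+1}).
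$$
Thus Lemma \ref{prop} gives $\ccO\ls24\Gamma(\mu,t)$.

Conversely, given $w\in\ccW$, put $u:=w_k/3$ on $\Delta_k$. The interval $(r_{j+1},r_j]$ meets $\Delta_k$ only for $k\in I_j$ and at most one further $k$. As $2\log4<3$, the function $u$ is admissible. Moreover $\int_{\Delta_k}\theta(u/v)\,d\va\gs4^{-k-1}\theta(w_k/v_k)$, so $\Gamma(\mu,t)\ls4\ccO$.
\end{pf}

\section{Proof of Theorem \ref{sob}}

\begin{pf}[Proof of Theorem \ref{sob}]
Write $M:=4^\ell$ and $|\cdot|:=|\cdot|_Q$. Let $\pi:Q\to\ccN$ be a Borel map which fixes $\ccN$ and moves each point by at most $1/M$. Fix $t\in\ccN$ and let $U$ be uniformly distributed on $Q$.

Put $n:=\lceil M|U-t|\rceil$. For $0\ls j<n$ let $y_j$ be the point of $[t,U]$ at distance $j/M$ from $t$, and let $y_n:=U$. Consecutive points $\pi(y_j)$ are neighbours. Let $\Pi$ be the set of these points and $p_z:=\P(z\in\Pi)$. Erasing loops from the path and taking expectations, we get
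\begin{equation}\label{path}
|f(t)-\E f(\pi(U))|\ls\sum_{z\in\ccN}p_z\nabla f(z).
\end{equation}
Split $\ccN$ into the sets
$$
\ccN_0:=\{z:\ M|z-t|\ls1\},\qquad\ccN_i:=\{z:\ 4^{i-1}<M|z-t|\ls4^i\},\quad1\ls i\ls\ell.
$$
If $\pi(y_j)\in\ccN_i$, then $j-1<M|y_j-t|\ls4^i+1$. Therefore
\begin{equation}\label{mass}
\sum_{z\in\ccN_i}p_z\ls4^i+2\ls3\cdot4^i.
\end{equation}
Next we show that
\begin{equation}\label{dens}
p_z\ls4^i\cdot4^{(3-i)m}\quad\mbox{for } z\in\ccN_i.
\end{equation}
This is trivial for $i\ls1$, so let $h:=M|z-t|>4^{i-1}\gs4$. If $z\in\Pi$, some $y\in[t,U]$ satisfies $|y-z|\ls1/M$. Then $|y-t|\gs h/(2M)$, so $U-t=\tau(y-t)$ with $0\ls\tau\ls2M/h$. Hence $U$ is within $2/h$ of the segment $t+[0,2M/h](z-t)$, which has length $2$. Thus $U$ lies in a fixed union of at most $h$ balls of radius $4/h$. The Rogers--Shephard inequality \cite{RS} gives $\vol(Q-Q)\ls4^m\vol(Q)$. It follows that
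$$
p_z\ls h(16/h)^m\ls16^m4^{(i-1)(1-m)},
$$
which implies (\ref{dens}).

Choose a probability vector $w$ with $w_i\ccE=\sum_{z\in\ccN_i}\varphi(\nabla f(z))$. By (\ref{mass}) we may apply the Jensen inequality with the weights $p_z/(3\cdot4^i)$. Together with (\ref{dens}) it yields
$$
\sum_{z\in\ccN_i}p_z\nabla f(z)\ls3\cdot4^i\,\theta\big(4^{(3-i)m}w_i\ccE\big).
$$
Insert this in (\ref{path}). Since $\E f(\pi(U))$ does not depend on $t$, the theorem follows.
\end{pf}

\section{Some geometric tools}

Let $T$ be a compact convex subset of a normed space $E$, which we may take to be separable. After a translation, $0\in T$ and $\max_{t\in T}\|t\|=2$. Put $E_0:=\{0\}$. For $m\gs1$ let
$$
h_m:=\max_{t\in T}\dist(t,E_{m-1}),
$$
choose $x_m\in T$ attaining the maximum, and put $E_m:=E_{m-1}+\R x_m$. The numbers $h_m$ do not increase. They tend to $0$ by compactness, because $\|x_m-x_i\|\gs h_m$ for $i<m$. Define
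$$
R_0:=\infty,\qquad R_m:=2^{-2m-1}h_m\quad\mbox{for } m\gs1.
$$

\begin{lema}\label{rd}
There is a random point $V$ of $T$ such that for all $x\in E$, $m\gs0$ and $0<\rho\ls\rho'\ls R_m$, with $\rho'$ finite,
$$
\P(V\in D(x,\rho))\ls(8\rho/\rho')^m\,\P(V\in D(x,\rho')).
$$
\end{lema}
\begin{pf}
Suppose $h_m>0$ and $y=\sum_{i\ls m}c_ix_i$. For each $i$,
$$
\|y\|\gs\dist(y,E_{i-1})\gs h_i\Big(|c_i|-\sum_{l>i}|c_l|\Big).
$$
Downward induction gives $|c_i|\ls2^{m-i}\|y\|/h_m$. If $\|y\|\ls2^{-m-1}h_m$, then $|c_i|\ls2^{-i-1}$, so $y+\sum_{i\ls m}2^{-i-1}x_i$ is a convex combination of $0,x_1,\dots,x_m$. Thus $T$ contains a ball of $E_m$ of radius $2^mR_m$.

Let $U_m$ be uniformly distributed on this ball, with $U_m:=0$ if $h_m=0$, and take the $U_m$ independent. Then $V:=\sum_{m\gs1}2^{-m}U_m$ belongs to $T$.

The case $m=0$ is trivial. For $m\gs1$ we condition on all $U_i$ with $i\neq m$. It then suffices to prove the inequality for the uniform measure $\gamma$ on a ball $Q$ of radius $R_m$ in a translate of $E_m$. We may assume that $\rho'>2\rho$ and that there is $y\in Q\cap D(x,\rho)$. Then
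$$
\gamma(D(x,\rho))\ls\gamma(D(y,2\rho))\ls(2\rho/R_m)^m.
$$
On the other hand $Q\cap D(x,\rho')$ contains $y+\frac{\rho'}{4R_m}(Q-y)$, which has measure $(\rho'/(4R_m))^m$.
\end{pf}
For $k\in\N$ let $m(k):=\max\{m\gs0:\ R_m\gs\rho_k\}$. We call $k$ {\em flat} if $\rho_k\gs2h_{m(k)+1}$. In that case $m(k)\gs1$, the space $E_{m(k)}$ has dimension $m(k)$, and all of $T$ lies within $\rho_k/2$ of it.

The flat indices with a given value $m(k)=m$ form an interval. If it is nonempty we call it a {\em flat stretch}. Each index which is not flat forms a {\em stretch} by itself. The stretches partition $\N$. Whenever a stretch $A$ is considered, $m$ denotes the common value of $m(k)$ on $A$, and $a:=\min A$. Note that $\rho_a\ls R_m$.

If $m(k)=m$ and $k$ is not flat, then $R_{m+1}<\rho_k<4^{m+2}R_{m+1}$. There are at most $m+2$ such indices. Consequently
\begin{equation}\label{eight}
\sum_A2^{-m}\ls\sum_{m\gs0}(m+3)2^{-m}=8.
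\end{equation}
We also need a counting bound. Let $k$ be flat, $m=m(k)$, $b\ls k$ and $u\in T$. If $H\subset T\cap D(u,3\rho_b)$ is $2\rho_k$-separated, then
\begin{equation}\label{count}
\#H\ls(9\rho_b/\rho_k)^m.
\end{equation}
Indeed, nearest points in $E_m$ to the points of $H$ are $\rho_k$-separated and lie in a ball of $E_m$ of radius $4\rho_b$, so we can compare volumes.
\smallskip

\noindent
Let $J=[b,c]$ be a finite interval of integers contained in one block and in one stretch. For $z\gs0$ put
$$
\Psi_J(z):=\max_w\sum_{k\in J}4^{-k}\theta\big(4^{(k-b+6)m}w_kz\big),
$$
where $w$ runs over probability vectors on $J$. This function is nondecreasing, and $\Psi_J(Cz)\ls C\Psi_J(z)$ for $C\gs1$. Hence
\begin{equation}\label{lin}
\Psi_J(z)\ls\Psi_J(x)(1+z/x)\quad\mbox{for } x>0,\ z\gs0.
\end{equation}

\begin{lema}\label{block}
Let $J=[b,c]$ lie in one block and in one flat stretch. Let $u\in T$ and let $H\subset T\cap D(u,3\rho_b)$ be $2\rho_c$-separated. If $X$ satisfies (\ref{inc}), there is a random variable $Z\gs0$ with $\E Z\ls1$ such that
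$$
|X(s)-X(u)|\ls400\,\Psi_J(Z)\quad\mbox{for all } s\in H.
$$
\end{lema}
\begin{pf}
Put $\ell:=c-b$ and $M:=4^\ell$. By (\ref{same}), $\rho_b\ls2M\rho_c$. Since $c$ is flat,
$$
Q:=\{z\in E_m:\ \dist(z,T\cap D(u,3\rho_b))\ls\rho_c\}
$$
is a convex body in $E_m$. Its diameter is at most $8\rho_b$, so $\|z\|\ls16M\rho_c|z|_Q$ on $E_m$.

Let $\ccN$ be a maximal $1/M$-separated subset of $(Q,|\cdot|_Q)$. By comparison of volumes, $\#\ccN\ls(3M)^m$ and each point has at most $7^m$ neighbours. For $z\in\ccN$ choose $\hat z\in T$ with $\|z-\hat z\|\ls\rho_c$. Neighbours $y,z$ satisfy $\|\hat y-\hat z\|\ls50\rho_c$. Each $s\in H\cup\{u\}$ is within $\rho_c/2$ of $Q$, so there is $z_s\in\ccN$ with $\|s-\hat z_s\|\ls18\rho_c$. All these pairs are at $d$-distance at most $\va:=50\cdot4^{-c}$.

Put $f(z):=X(\hat z)/\va$ and
$$
W:=\sum_{z\in\ccN}\varphi(\nabla f(z))+\sum_{s\in H\cup\{u\}}\varphi\big(|X(s)-X(\hat z_s)|/\va\big).
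$$
By (\ref{inc}) and (\ref{count}), $\E W\ls(21M)^m+(18M)^m+1\ls(64M)^m$. Let $Z:=W/(64M)^m$. For $k=c-i$ we have $4^{(3-i)m}W=4^{(k-b+6)m}Z$. Therefore Theorem \ref{sob} gives
$$
|X(\hat y)-X(\hat z)|\ls300\,\Psi_J(Z)\quad\mbox{for all } y,z\in\ccN.
$$
It remains to note that $|X(s)-X(\hat z_s)|\ls\va\theta(W)\ls50\Psi_J(Z)$ for $s\in H\cup\{u\}$.
\end{pf}

\section{Construction of the process and the measure}

The next lemma holds in any compact $(T,\delta)$ of diameter $2$. We write $|\cdot|$ for the length of an interval.

\begin{lema}\label{proc}
Let $L\in\N$, let $\omega$ be a random point of $T$, and let $y_0,\dots,y_N\gs0$ be random variables. The process
$$
X(s):=\sum_ky_k\,|\Delta_{k+L}\cap(d(s,\omega),\infty)|
$$
has continuous paths, and
$$
\sup_{s,t\in T}|X(s)-X(t)|\gs\tfrac34\,4^{-L}\sum_k4^{-k}y_k.
$$
For any $s\neq t$ there are nonrandom $\beta_k\gs0$ such that $\sum_k\beta_kw_k\ls3L+9$ for all $w\in\ccW$, and
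$$
\varphi\Big(\frac{|X(s)-X(t)|}{d(s,t)}\Big)\ls\sum_k\beta_k\varphi(y_k)\big(1_{\{\omega\in D(s,\rho_{k+L})\}}+1_{\{\omega\in D(t,\rho_{k+L})\}}\big).
$$
\end{lema}
\begin{pf}
Continuity is clear. Some $s\in T$ has $\delta(s,\omega)\gs1$, and then $X(s)=0$. Comparing with $X(\omega)$ gives the first inequality.

Put $\va:=d(s,t)$ and let $J$ be the interval with endpoints $d(s,\omega)$ and $d(t,\omega)$. Then $|J|\ls\va$ and $|X(s)-X(t)|=\sum_ky_k|J\cap\Delta_{k+L}|$. By convexity,
$$
\varphi\big(|X(s)-X(t)|/\va\big)\ls\sum_k\varphi(y_k)\,|J\cap\Delta_{k+L}|/\va.
$$
Write $l=k+L$. The set $J\cap\Delta_l$ is empty unless $\omega\in D(s,\rho_l)\cup D(t,\rho_l)$. Since $\eta$ is $\sigma_{l+1}$-Lipschitz on $[\rho_{l+1},\infty)$, we also have $|J\cap\Delta_l|\ls\sigma_{l+1}\delta(s,t)$. So the last inequality of the lemma holds with
$$
\beta_k:=\min\{1,\ 4^{-l}/\va,\ \sigma_{l+1}/\sigma(\va)\}.
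$$
Let $w\in\ccW$ and choose $n\gs-1$ with $4^{-n-1}<\va\ls4^{-n}$. The terms of $\sum_k\beta_kw_k$ with $l\gs n$ add up to at most $1+4/3$. For $l<n$ we have $\beta_k\ls\sigma_{l+1}/\sigma_n$. Group these terms according to the block containing $l+1$. By (\ref{diff}) and (\ref{shift}) they add up to at most $(L+2)(1+\sum_{i\gs1}2^{1-i})=3L+6$.
\end{pf}

\begin{pf}[Proof of the lower bound in (\ref{new})]
Assume $S<\infty$ and fix a nonempty finite set $F\subset T$. For $\nu\in\ccP(F)$, $t\in F$ and $k$ in a stretch $A$, put
$$
v_k(\nu,t):=\nu(D(t,\rho_a))\Big(\frac{\rho_k}{8\rho_a}\Big)^m.
$$
{\bf Step 1.} We show that if $Y$ has law $\nu$, then
\begin{equation}\label{aver}
\E\,\Gamma(v(\nu,Y))\ls K_0S,
\end{equation}
with a universal $K_0$. Choose any $w(t)\in\ccW$ for $t\in F$, and take $Y$ independent of $V$. Apply Lemma \ref{proc} with
$$
L:=5,\qquad\omega:=\frac{Y+V}2,\qquad y_k:=\theta\Big(\frac{w_k(Y)}{v_k(\nu,Y)}\Big).
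$$
Fix $s\neq t$ in $T$. For $k\in A$, Lemma \ref{rd} with the radii $2\rho_{k+5}$ and $\rho_a/2$ gives
$$
\P(\omega\in D(s,\rho_{k+5})\,|\,Y)\ls\Big(\frac{\rho_k}{32\rho_a}\Big)^m\P(\|Y+V-2s\|\ls\rho_a/2\,|\,Y).
$$
The last probability does not depend on $k\in A$, and $\sum_k\beta_kw_k(Y)\ls24$. Therefore
$$
\E\sum_{k\in A}\beta_k\varphi(y_k)1_{\{\omega\in D(s,\rho_{k+5})\}}\ls24\cdot4^{-m}\,\E\frac{1_{\{Y\in D(2s-V,\rho_a/2)\}}}{\nu(D(Y,\rho_a))}\ls24\cdot4^{-m}.
$$
For the last step, condition on $V$ and note that $D(y,\rho_a)\supset D(x,\rho_a/2)$ whenever $y\in D(x,\rho_a/2)$. The same bound holds with $t$ in place of $s$. Summing over $A$ and using (\ref{eight}), we see that $X/384$ satisfies (\ref{inc}). Hence $\E\sum_k4^{-k}y_k\ls K_0S$. Optimizing each $w(t)$ gives (\ref{aver}).
\smallskip

\noindent
{\bf Step 2.} We use the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}. It says that closed sets $C_t\subset\ccP(F)$, $t\in F$, have a common point if every $\nu\in\ccP(F)$ belongs to $C_t$ for some $t$ with $\nu(\{t\})>0$. By Lemma \ref{prop} and (\ref{aver}), the sets $C_t:=\{\nu:\ \Gamma(v(\nu,t))\ls K_0S\}$ satisfy these assumptions. So we can fix $\nu$ with
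$$
\Gamma(v(\nu,t))\ls K_0S\quad\mbox{for all } t\in F.
$$
{\bf Step 3.} For each stretch $A$ and each $y\in F$ we construct $\lambda_{A,y}\in\ccP(T)$ such that
\begin{equation}\label{spread}
\lambda_{A,y}(D(t,4\rho_k))\gs\Big(\frac{\rho_k}{3\rho_a}\Big)^m\quad\mbox{for } k\in A,\ t\in T\cap D(y,\rho_a).
\end{equation}
If $A$ is not flat, the point mass at $y$ works. If $A$ is flat, put $h:=h_{m+1}$, so that $h\ls\rho_k/2$ for $k\in A$. The compact convex set
$$
Q:=\{z\in E_m:\ \dist(z,T\cap D(y,\rho_a))\ls h\}
$$
has diameter at most $3\rho_a$. Consider its normalized Lebesgue measure, taken in its affine hull. By homothety it gives mass at least $(\rho_k/(3\rho_a))^m$ to $D(z,\rho_k)$ for every $z\in Q$. Let $\lambda_{A,y}$ be its image under a Borel map $Q\to T$ which moves points by at most $2h$. Such a map is the identity if $h=0$, and comes from a finite $h$-net of $T$ otherwise. Every $t\in T\cap D(y,\rho_a)$ is within $h$ of $Q$, and $\rho_k+3h\ls4\rho_k$. This proves (\ref{spread}).

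By (\ref{eight}) there is $\mu\in\ccP(T)$ with
$$
\mu\gs\frac18\sum_A2^{-m}\sum_{y\in F}\nu(\{y\})\lambda_{A,y}.
$$
For $t\in F$ and $k\in\N$, (\ref{spread}) gives
$$
\mu(D(t,\rho_k))\gs\mu(D(t,4\rho_{k+1}))\gs v_{k+1}(\nu,t)/8.
$$
By Lemma \ref{prop}, $\Gamma(\mu,t)\ls64K_0S$ for all $t\in F$.

Thus the sets $\{\mu\in\ccP(T):\ \Gamma(\mu,t)\ls64K_0S\}$, $t\in T$, have the finite intersection property. They are weakly closed by Property 4 in Lemma \ref{prop}, since the measure of a closed ball is upper semicontinuous in $\mu$. As $\ccP(T)$ is weakly compact, they have a common point. Lemma \ref{equiv} now gives the lower bound.
\end{pf}

\section{The estimate from above}

\begin{pf}[Proof of the upper bound in (\ref{new})]
Let $\mu\in\ccP(T)$ and suppose that $G:=\sup_{t\in T}\Gamma(\mu,t)<\infty$. By Lemma \ref{equiv} it suffices to prove $S\ls KG$.
\smallskip

\noindent
{\bf Step 1.} We smooth the measure. Let $Y$ have law $\mu$ and be independent of $V$. Let $\tilde\mu$ be the law of $2Y-V$, a measure on $E$. Conditioning on $Y$ and using Lemma \ref{rd}, we get
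\begin{equation}\label{rd2}
\tilde\mu(D(x,\rho))\ls(8\rho/\rho')^m\tilde\mu(D(x,\rho'))\quad\mbox{for } 0<\rho\ls\rho'\ls R_m.
\end{equation}
For $t\in T$ we have $(t+V)/2\in T$. Conditioning on $V$ gives
$$
\tilde\mu(D(t,\rho_k))\gs\E\,\mu\big(D((t+V)/2,\rho_{k+1})\big).
$$
Hence, by Lemma \ref{prop},
\begin{equation}\label{smooth}
\Gamma(\tilde\mu,t)\ls16G\quad\mbox{for all } t\in T.
\end{equation}
In particular, balls centred in $T$ have positive measure $\tilde\mu$.
\smallskip

\noindent
{\bf Step 2.} We build a tree. Fix a finite set $F\subset T$ and choose $N$ such that $F$ is $2\rho_N$-separated. Put $T_N:=F$. For $k=N-1,\dots,0$ we define $T_k\subset T_{k+1}$ and $\pi_k:T_{k+1}\to T_k$ as follows. Among the points of $T_{k+1}$ not yet removed, choose $x$ maximizing $\tilde\mu(D(x,\rho_k))$ and put it in $T_k$. Remove all remaining points of $D(x,2\rho_k)$, and set $\pi_k:=x$ on them. Repeat until nothing is left.

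Each $T_k$ is $2\rho_k$-separated, so
\begin{equation}\label{disj}
\sum_{x\in T_k}\tilde\mu(D(x,\rho_k))\ls1.
\end{equation}
For $t\in F$ put $t_N:=t$, $t_k:=\pi_k(t_{k+1})$ and $t_{-1}:=0$. For $0\ls k\ls l\ls N$ we have
\begin{equation}\label{near}
\|t_l-t_k\|\ls\tfrac83\rho_k,\qquad d(t_k,t_{k-1})\ls8\cdot4^{-k}.
\end{equation}
If $k<N$, then $\tilde\mu(D(t_k,\rho_k))\gs\tilde\mu(D(t_{k+1},\rho_k))$ and $\|t-t_{k+1}\|\ls\frac23\rho_k$. Hence, for all $0\ls k\ls N$,
\begin{equation}\label{heavy}
\tilde\mu(D(t_k,\rho_k))\gs\tilde\mu(D(t,\rho_k/4)).
\end{equation}
{\bf Step 3.} We chain along the tree. Let $X$ satisfy (\ref{inc}). From now on we consider only stretches $A$ with $a\ls N$. Call the nonempty intervals $A\cap I_j\cap[0,N]$ the pieces of $A$. The pieces of all stretches partition $[0,N]$.

Let $J=[b,c]$ be a piece of $A$ and let $u\in T_b$. There is $Z_{J,u}\gs0$ with $\E Z_{J,u}\ls2$ such that
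\begin{equation}\label{piece}
|X(t_c)-X(t_{b-1})|\ls408\,\Psi_J(Z_{J,u})\quad\mbox{whenever } t_b=u.
\end{equation}
Indeed, $t_{b-1}$ is determined by $u$. The variable $Z':=\varphi(4^b|X(u)-X(t_{b-1})|/8)$ has mean at most $1$ by (\ref{near}), and $|X(u)-X(t_{b-1})|\ls8\Psi_J(Z')$. If $A$ is not flat, then $t_c=u$ and we take $Z_{J,u}:=Z'$. If $A$ is flat, we add to $Z'$ the variable given by Lemma \ref{block} for $H=\{t_c:\ t\in F,\ t_b=u\}$.

Fix $x\in T_a$. The set $\{t_b:\ t\in F,\ t_a=x\}$ has at most
$$
n_J:=(16\rho_a/\rho_b)^m
$$
elements. This follows from (\ref{count}) if $A$ is flat, and otherwise the set is $\{x\}$. Let $W_{J,x}$ be the sum of $Z_{J,u}$ over this set, so that $\E W_{J,x}\ls2n_J$. Define
$$
q_{A,x}:=2^{-m}\tilde\mu(D(x,\rho_a)),\qquad\Phi_{A,x}:=\sum_J\Psi_J(n_J/q_{A,x}),
$$
where the sum runs over the pieces of $A$. If $t_a=x$, then (\ref{piece}) and (\ref{lin}) give
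$$
|X(t_c)-X(t_{b-1})|\ls408\,\Psi_J(n_J/q_{A,x})\big(1+q_{A,x}W_{J,x}/n_J\big).
$$
Sum over all pieces, and bound the random terms by their sum over all $x$. With $\Phi:=\max_{t\in F}\sum_A\Phi_{A,t_a}$ we obtain
\begin{equation}\label{chain}
\E\max_{t\in F}|X(t)-X(0)|\ls408\Big(\Phi+2\sum_A\sum_{x\in T_a}q_{A,x}\Phi_{A,x}\Big)\ls408\cdot17\,\Phi.
\end{equation}
The last inequality uses (\ref{disj}), (\ref{eight}) and $\Phi_{A,x}\ls\Phi$. The latter holds because $x=t_a$ for $t=x$.
\smallskip

\noindent
{\bf Step 4.} We bound $\Phi$. Fix $t\in F$, a piece $J=[b,c]$ of $A$, and $k\in J$. Use first $4^{k-b}\ls\rho_b/\rho_k$ and (\ref{heavy}), and then (\ref{rd2}) with the radii $\rho_{k+12}$ and $\rho_a/4$. This gives
$$
\frac{4^{(k-b+6)m}n_J}{q_{A,t_a}}\ls\frac{(2\cdot4^8\rho_a/\rho_k)^m}{\tilde\mu(D(t,\rho_a/4))}\ls\frac{4^{-m}}{\tilde\mu(D(t,\rho_{k+12}))}.
$$
Consequently
$$
\sum_A\Phi_{A,t_a}\ls\sum_{k=0}^N4^{-k}\theta\Big(\frac{4^{-m(k)}w_k}{\tilde\mu(D(t,\rho_{k+12}))}\Big)
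$$
for some $w_k\gs0$ whose sum over each piece is $1$. A block contains at most one piece of each stretch. So by (\ref{eight}) the sequence $(4^{-m(k)}w_k/8)_k$ belongs to $\ccW$. Lemma \ref{prop} and (\ref{smooth}) now give $\Phi\ls KG$. By (\ref{chain}) we conclude that $S\ls KG$.
\end{pf}

\section{The case of a ball}

\begin{pf}[Proof of Corollary \ref{ball}]
Put $v_k:=\rho_k^n=\lambda(D(0,\rho_k))$. For $t\in T$, homothety gives $\lambda(D(t,\rho_k))\gs(\rho_k/2)^n\gs v_{k+1}$. Hence $\Gamma(\lambda,t)\ls8\Gamma(v)$. For any $\mu\in\ccP(T)$, the Fubini theorem gives
$$
\int_T\mu(D(t,\rho_k))\lambda(dt)\ls v_k.
$$
Hence $\Gamma(v)\ls2\sup_t\Gamma(\mu,t)$ by Lemma \ref{prop}. Theorem \ref{main} and Lemma \ref{equiv} now yield $S\asymp\Gamma(v)\asymp\ccS(\lambda,0)$.
\smallskip

\noindent
Put $g_k:=4^{-k}\theta(1/v_k)$. For a nonempty block $I$, define $\Gamma_I$ like $\Gamma(v)$ but with the sum restricted to $I$. Then $\Gamma(v)=\sum_I\Gamma_I$. We claim that
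\begin{equation}\label{lp}
\Gamma_I/12\ls\|(g_k)\|_{\ell_{n'}(I)}\ls22\,\Gamma_I.
\end{equation}
Let $w\in\ccW$. For $k\in I$ let $l(k)\ls k$ be the least $l\in I$ with $w_k/v_k\ls1/v_l$. Then
$$
\sum_{k\in I}4^{-k}\theta(w_k/v_k)\ls\sum_{l\in I}c_lg_l,\qquad c_l:=\sum_{k:\ l(k)=l}4^{l-k}.
$$
If $l=l(k)>\min I$, then $w_k>v_k/v_{l-1}$, and (\ref{same}) gives $4^{l-k}\ls8w_k^{1/n}$. Each $c_l$ is at most $4/3$ times its largest term. So $\|c\|_n\ls\frac43(1+8)=12$, and the H\"older inequality gives the first half of (\ref{lp}).

For the second half, take a finitely supported $c'\gs0$ on $I$ with $\|c'\|_n\ls1/2$. Put $c_l:=\sum_{i\gs0}2^{-i}c'_{l+i}$ for $l\in I$. Then $c\gs c'$, $\|c\|_n\ls1$ and $c_{l+1}\ls2c_l$. When $c_l>0$, define $k=k(l)\gs l$ by
$$
4^{-k}\ls4^{-l}c_l<4^{1-k}.
$$
Each value of $k$ occurs at most twice. For $k\in I$ put $w_k:=\sum_{l:\,k(l)=k}c_l^n$; these numbers sum to at most $1$. If $k=k(l)\in I$, then $v_k/v_l\ls4^{(l-k)n}\ls w_k$, and so $c_lg_l\ls4^{1-k}\theta(w_k/v_k)$. These terms contribute at most $8\Gamma_I$ to $\sum_lc_lg_l$. Other terms occur only if $I$ has a last element $b$, and they contribute at most
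$$
2\sum_{k>b}4^{1-k}\theta(1/v_b)\ls3g_b\ls3\Gamma_I.
$$
Thus $\sum_lc'_lg_l\ls11\Gamma_I$, and (\ref{lp}) follows by duality.
\smallskip

\noindent
Finally, let $g(\va):=\va\theta(\eta^{-1}(\va)^{-n})$. On $\Delta_k$ we have $g_k/4\ls g\ls4g_{k+1}$, and $\int_{\Delta_k}d\va/\va=\log4$. If $k\in I_j$, then $\Delta_k\subset(r_{j+3},r_j]$. If $\Delta_k$ meets $(r_{j+1},r_j]$, then $k+1\in I_j\cup I_{j+1}\cup I_{j+2}$. By the triangle inequality, the last sum in Corollary \ref{ball} is therefore comparable to $\sum_I\|(g_k)\|_{\ell_{n'}(I)}$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{kol}]
Here $g(\va)=\va^\gamma$ with $\gamma:=1-n/(\alpha p)$. Also $r_j=2^{-j\tau}$ for $j\gs1$, where $\tau:=\max\{1,\alpha/(1-\alpha)\}\in[1,\infty]$. The sum in Corollary \ref{ball} equals
$$
\frac1{1-2^{-\tau\gamma}}\Big(\frac{1-2^{-\tau\gamma n'}}{\gamma n'}\Big)^{1/n'},
$$
where the second factor is $1$ if $n=1$. Since $1<n'\ls2$ for $n\gs2$, in all cases this is comparable to
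$$
\gamma^{-1/n'}\min\{1,\tau\gamma\}^{-1/n}=\gamma^{-1}\max\{\gamma,1/\tau\}^{1/n}.
$$
It remains to note that $1/\tau\asymp1-\alpha$ and $\max\{\gamma,1-\alpha\}\asymp1-\alpha(1-\gamma)=1-n/p$.
\end{pf}

\section{The case of a homogeneous space}

\begin{pf}[Proof of Theorem \ref{hom}]
The numbers $v_k:=\lambda(D(t,\rho_k))$ are positive, do not depend on $t$, and tend to $0$. By Lemma \ref{equiv} we have to show that $S\asymp\Gamma(v)$.

Given $w\in\ccW$, apply Lemma \ref{proc} with $L=0$, $y_k=\theta(w_k/v_k)$ and $\omega$ of law $\lambda$. Then $X/18$ satisfies (\ref{inc}), so $\Gamma(v)\ls24S$.
\smallskip

\noindent
For the converse we use the reduction from Lemma 3 of \cite{Bed1}. Fix $t_0\in T$ and replace $X(t)$ by the conditional expectation of $X(t)-X(t_0)$ with respect to a finite $\sigma$-field. This preserves (\ref{inc}). By martingale convergence, such processes approximate the increments of $X$ in $L_1$ on any given finite set. So we may assume that the probability space is finite and $X(t_0)=0$. Then (\ref{inc}) forces the paths to be continuous. By symmetry it suffices to bound $\E\max_TX$.

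For each path define
$$
q_k:=\inf\{q:\ \lambda(X>q)\ls v_k/2\},\qquad X_k:=\min\{\max\{X,q_k\},q_{k+1}\}.
$$
Then $\lambda(X>q_k)\ls v_k/2\ls\lambda(X\gs q_k)$, and $q_k$ increases to $\max_TX$. Since $\E\int\varphi(|X|/2)d\lambda\ls1$, we have $\E q_0\ls2\theta(2/v_0)\ls4\Gamma(v)$. Put
$$
u_k:=v_{k+3}\,\E\varphi\big(4^k(q_{k+1}-q_k)/8\big).
$$
By the Jensen inequality, $\E(q_{k+1}-q_k)\ls8\cdot4^{-k}\theta(u_k/v_{k+3})$. In view of Lemma \ref{prop}, it remains to prove that
\begin{equation}\label{goal}
\sum_{k=b}^cu_k\ls28\quad\mbox{whenever $[b,c]$ lies in one block.}
\end{equation}
On an auxiliary probability space, let $\xi$ have law $\lambda$ and let $\zeta$ be $\lambda$-uniform in $D(\xi,\rho_k)$. For a fixed path of $X$, the event
$$
\Omega_k:=\{X(\xi)\gs q_{k+1},\ X(\zeta)\ls q_k\}
$$
has probability at least $v_{k+1}/4$. Since $d(\xi,\zeta)\ls4^{-k}$, condition (\ref{inc}) gives $u_k\ls4$.

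Now let $l>k$ lie in the same block as $k$, and put $n:=2\cdot4^{l-k}$. The space is geodesic, so by (\ref{same}) we can join $\xi$ to $\zeta$ by a chain of $n$ steps of length at most $\rho_l$. The chain can be chosen measurably, because a continuous surjection of compact metric spaces has a Borel right inverse. Apply to the whole chain an independent isometry with Haar distribution. This does not change the law of $(\xi,\zeta)$, and now every point of the chain has law $\lambda$.

Next replace each interior point, independently, by a $\lambda$-uniform point of the ball of radius $\rho_l$ around it. In the new chain $\xi=\xi_0,\dots,\xi_n=\zeta$ each point still has law $\lambda$. Each pair $(\xi_{i-1},\xi_i)$ is at distance at most $3\rho_l\ls\rho_{l-1}$. At least one of its points has been replaced, so its density with respect to $\lambda\otimes\lambda$ is at most $1/v_l$. On $\Omega_k$, convexity gives
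$$
\varphi\big(4^k(q_{k+1}-q_k)/8\big)\ls\frac1n\sum_{i=1}^n\varphi\big(4^{l-1}|X_k(\xi_i)-X_k(\xi_{i-1})|\big).
$$
Taking both expectations we get
\begin{equation}\label{uk}
u_k\ls4\,\frac{v_{k+3}}{v_{k+1}}\,\frac{v_{l-1}}{v_l}\,e_{k,l},
\end{equation}
where
$$
e_{k,l}:=\frac1{v_{l-1}}\,\E\iint_{\delta(s,t)\ls\rho_{l-1}}\varphi\big(4^{l-1}|X_k(s)-X_k(t)|\big)\lambda(ds)\lambda(dt).
$$
We have $\sum_k|X_k(s)-X_k(t)|\ls|X(s)-X(t)|$, and $\varphi$ is superadditive. Hence (\ref{inc}) gives $\sum_ke_{k,l}\ls1$ for each $l$.

It remains to choose $l$. Put $m_l:=\lfloor\log_2(v_{l-1}/v_l)\rfloor$. For $b\ls k\ls c-3$, let $m$ be the minimum of $m_l$ over $k+2\ls l\ls c$, and let $l(k)$ be the last index attaining it. Then $v_{k+3}/v_{k+1}\ls4^{-m}$ and $v_{l(k)-1}/v_{l(k)}\ls2^{m+1}$. By (\ref{uk}),
$$
u_k\ls8\cdot2^{-m}e_{k,l(k)}.
$$
The index $l(k)$ is determined by $m$, since it is the last $l\ls c$ with $m_l=m$. Summing first over the $k$ with a given $m$, we obtain
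$$
\sum_{k=b}^{c-3}u_k\ls8\sum_{m\gs0}2^{-m}=16.
$$
There are at most three remaining terms, each at most $4$. This proves (\ref{goal}).
\end{pf}

\begin{thebibliography}{99}
\bibitem{Bed1} W. Bednorz, {\em On a type Sobolev inequality and its applications}, arXiv:math/0701191.
\bibitem{Bed2} W. Bednorz, {\em A theorem on majorizing measures}, Ann. Probab. 34 (2006), 1771--1781.
\bibitem{Bed3} W. Bednorz, {\em Majorizing measures on metric spaces}, C. R. Math. Acad. Sci. Paris 348 (2010), 75--78.
\bibitem{BS} C. Bennett and R. Sharpley, {\em Interpolation of Operators}, Academic Press, 1988.
\bibitem{CS} T. Coulhon and L. Saloff-Coste, {\em Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.
\bibitem{Fer} X. Fernique, {\em R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes}, Lecture Notes in Math. 480, Springer, 1975, 1--96.
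\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, {\em Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. 14 (1929), 132--137.
\bibitem{Maz} V. G. Maz'ya, {\em Sobolev Spaces}, Springer, 1985.
\bibitem{Ole} J. Olejnik, {\em On a construction of majorizing measures on subsets of $\R^n$ with special metrics}, Studia Math. 197 (2010), 1--12.
\bibitem{Pin} A. Pinkus, {\em $n$-Widths in Approximation Theory}, Springer, 1985.
\bibitem{RS} C. A. Rogers and G. C. Shephard, {\em The difference body of a convex body}, Arch. Math. 8 (1957), 220--233.
\bibitem{Tal} M. Talagrand, {\em Sample boundedness of stochastic processes under increment conditions}, Ann. Probab. 18 (1990), 1--49.
\end{thebibliography}

\end{document}
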